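# THE DIAMOND BICONTINUOUS STRUCTURE IS A GROUND STATE OF WEAK CRYSTALLIZATION THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau functional with no cubic term and an angle-dependent quartic vertex is minimized over all structures instead of a list of trial lattices. The technique consists of i) expanding the fourth moments of a density wave in positive measures; ii) constructing polynomial identities that give exact lower bounds on the energy; iii) recovering the structure from the case of equality. For an explicit interval of the vertex parameter, the bicontinuous diamond structure is proved to be the unique ground state among all periodic, quasiperiodic and disordered one-shell waves. Near the ordering point, low-energy states of the full functional converge locally to it.

## INTRODUCTION

Surfactant solutions, block copolymers and polymer colloid complexes form cubic mesophases in which two labyrinths pass through the whole sample. Yakunin [1] studied such complexes and proposed that an effective field near the Lifshitz point produces a bicontinuous cubic structure. The energetic basis of that proposal is the finding of Brazovskii, Dzyaloshinskii and Muratov [2] that a cubic phase can beat the lamellar one when the quartic Landau vertex depends on the angles between wave vectors.

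There are two approaches to deciding which phase is stable.

The first compares trial structures [2–4]. Erukhimovich [5, 6] applied it to the lowest-order angular dependence, which has one parameter δ. For zero cubic term he obtained, with increasing δ, the sequence

$$\text{L – G – D – P},\tag{1}$$

with transitions at δ = 4/9, 2/3 and 5/6. Here L is lamellar, G is the single gyroid (BCC₂), D is the single diamond (FCC in [6]), and P is simple cubic. The last three are bicontinuous. Trial structures are compared in the same way in phase-field crystal models [7, 8]. Such a comparison cannot exclude a structure missing from the list.

The second approach seeks a lower bound valid for all structures. It has recently succeeded for lamellae in sharp-interface models [9]. I know of no such result for the diamond phase.

The aim of this article is to prove global optimality of D, and to confirm sequence (1) on explicit intervals. Three known ideas are used: Foschi's identity for four unit vectors with zero sum [10], positivity bounds for spherical codes [11], and null constraints from crossing symmetry [12, 13]. The closest work in method is that of Bertucci and Bonifacio [14], who use crossing identities to bound triple products of eigenfunctions on flat tori. The lamellar bound below is essentially Foschi's argument. The main new steps are the identities for D and the analysis of equality.

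## CALCULATION METHODS

### 1. 3D MESOPHASES AND THEIR ENERGY

In reduced units the free energy per volume is

$$\Omega_\varepsilon(\psi)=\big\langle(\Delta\psi+\psi)^2-\varepsilon\psi^2+(1-\tau)\psi^4+\tau|\nabla\psi|^4\big\rangle,\qquad \tau=9\delta/8.\tag{2}$$

Weak crystallization theory keeps only wave vectors of unit length.

A *structure* is a real stationary ergodic random field u on ℝ³ with Δu = −u, ⟨u²⟩ = 1 and ⟨u⁴⟩ < ∞. Brackets denote the expectation, which equals the volume average. Every normalized finite sum of plane waves with unit wave vectors, periodic or not, becomes a structure after a random shift. The mean value theorem gives u = χ∗u for a smooth compactly supported χ, so all derivatives of u have finite fourth moments.

Optimizing the amplitude in (2), for ε > 0, gives −ε²/(4E_δ(u)) whenever E_δ(u) > 0, where

$$E_\delta(u)=(1-\tau)\langle u^4\rangle+\tau\langle|\nabla u|^4\rangle .$$

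A *ground state* is a structure attaining e(δ) = inf E_δ. Table 1 lists the four candidates and their energies e_L, e_G, e_D, e_P.

The wave u_D equals 2(cos³t + sin³t) ≥ √2 on the bond (X,Y,Z) = (t,t,t), 0 ≤ t ≤ π/2. By symmetry, u_D ≥ √2 on a whole diamond network, and u_D ≤ −√2 on the translate of that network by (π,0,0). Its zero set is the usual nodal approximation of the Schwarz D surface [15].

### 2. CONSTRUCTION OF POSITIVE MEASURES

For a polynomial F in four vectors k₁,…,k₄, put

$$\rho(F)=\big\langle F(-i\nabla_1,\dots,-i\nabla_4)\,u(r_1)\cdots u(r_4)\big\rangle\Big|_{r_j=0}.$$

The functional ρ is invariant under permutations of the k_j. Under ρ we may use |k_j|² = 1 and Σk_j = 0. Define

$$x_i=\tfrac34|k_1+k_{i+1}|^2-1\quad(i=1,2,3),\qquad x=x_1,\qquad \sigma=\tfrac12(x_1^2+x_2^2+x_3^2).$$

Then x₁ + x₂ + x₃ = 0. The term |∇u|⁴ corresponds to (k₁·k₂)(k₃·k₄) = (2x−1)²/9. Symmetrizing gives

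$$E_\delta(u)=\rho(V),\qquad V=1-\delta+\delta\sigma/3.\tag{3}$$

This is the vertex (2.27) of [6].

Let T_n be the Chebyshev polynomial. For even n put

$$C_n=(2-x)^n\,T_n\!\left(\frac{x_2-x_3}{2-x}\right).$$

Since (x₂−x₃)² = 4σ − 3x², C_n is a polynomial in x and σ. It has degree n/2 in σ, with a constant leading coefficient. In particular,

$$C_0=1,\qquad C_2=8\sigma-7x^2+4x-4,\qquad C_4=2C_2^2-(2-x)^4 .$$

Let w be the spectral measure of u. It is an even probability measure on the unit sphere.

**Lemma 1.** *For each even n there is a finite real measure μ_n on [−1,2], nonnegative on (−1,2], such that ρ(f(x)C_n) = ∫f dμ_n for all polynomials f. Its atom at −1 is*

$$\mu_n(\{-1\})=3^n\iint T_n(p\cdot p')\,w(dp)\,w(dp').\tag{4}$$

*Proof.* Put d = k₁−k₂ and d′ = k₃−k₄. Under ρ,

$$d\cdot d'=\tfrac43(x_2-x_3),\qquad |d|^2=|d'|^2=\tfrac43(2-x).$$

Write T_n(y) = Σ t_j y^{n−2j}. On symmetric n-tensors define Q(S,S′) = Σ t_j (tr^j S)·(tr^j S′). Then C_n = (3/4)ⁿ Q(d^{⊗n}, d′^{⊗n}).

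Consider the real stationary tensor field

$$S(r)=\big(-i(\nabla_1-\nabla_2)\big)^{\otimes n}u(r_1)u(r_2)\Big|_{r_1=r_2=r}.$$

Its spectrum lies in |k| ≤ 2. Contract its spectral measure with (3/4)ⁿQ, and let μ_n be the image under k ↦ 3|k|²/4 − 1. This gives the integral formula.

The field S is divergence free, because (k₁+k₂)·d = 0. Hence for k ≠ 0 its spectral measure is carried by tensors on the plane k^⊥. Take an orthonormal basis e₁, e₂ of that plane and put e_± = e₁ ± ie₂. On such tensors,

$$Q(S,S')=\tfrac12\big[S(e_+,\dots,e_+)S'(e_-,\dots,e_-)+S(e_-,\dots,e_-)S'(e_+,\dots,e_+)\big].$$

Indeed, for pure powers this is T_n(cos φ) = cos nφ, and pure powers span. Thus Q(S,S̄) ≥ 0, which proves positivity.

By ergodicity, the atom at k = 0 comes from the mean ⟨S⟩ = ∫(2p)^{⊗n}w(dp). This gives (4). ∎

The matrix ∫p⊗p w(dp) has trace 1, so

$$\iint(p\cdot p')^2\,w(dp)\,w(dp')\ge\tfrac13.\tag{5}$$

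Consequently μ₀({−1}) = 1 and μ₂({−1}) ≥ −3.

### 3. TECHNIQUE OF CALCULATIONS

For a polynomial F(x,σ), write ΣF = F(x₁,σ) + F(x₂,σ) + F(x₃,σ). Then ρ(ΣF) = 3ρ(F), and Lemma 1 gives the following bound.

**Lemma 2.** *Let F = f₀(x) + f₂(x)C₂ + f₄(x)C₄, with f₀, f₂, f₄ ≥ 0 on [−1,2] and f₄(−1) = 0. If ΣF = 3NV with N > 0, then every structure satisfies*

$$N E_\delta(u)\ge f_0(-1)-3f_2(-1).\tag{6}$$

*Equality forces each μ_n, n = 0, 2, 4, to be carried by −1 and the zeros of f_n.*

To compute ΣF, put Π = x₁x₂x₃. The power sums s_n = Σx_iⁿ obey s_n = σs_{n−2} + Πs_{n−3}, so that

$$\begin{gathered}s_0=3,\quad s_1=0,\quad s_2=2\sigma,\quad s_3=3\Pi,\quad s_4=2\sigma^2,\quad s_5=5\sigma\Pi,\\ s_6=2\sigma^3+3\Pi^2,\quad s_7=7\sigma^2\Pi,\quad s_8=2\sigma^4+8\sigma\Pi^2,\quad s_{10}=2\sigma^5+15\sigma^2\Pi^2 .\end{gathered}$$

Write

$$F=\sum_{n\le10}\alpha_nx^n+\sigma\sum_{n\le8}\beta_nx^n+\sigma^2\sum_{n\le6}\gamma_nx^n .$$

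Substitution gives ΣF = 3α₀ + (2α₂+3β₀)σ, provided that

$$\begin{gathered}\alpha_3=\alpha_6=\alpha_9=0,\quad 2\alpha_4+2\beta_2+3\gamma_0=0,\quad 5\alpha_5+3\beta_3=0,\\ \beta_4=-\gamma_2,\quad 7\alpha_7+5\beta_5+3\gamma_3=0,\quad 7\beta_7=-5\gamma_5,\\ (\alpha_8,\beta_6)=(\tfrac35,-\tfrac85)\gamma_4,\qquad(\alpha_{10},\beta_8)=(\tfrac57,-\tfrac{12}7)\gamma_6 .\end{gathered}\tag{7}$$

In that case ΣF = 3NV with

$$N=\alpha_0+2\alpha_2+3\beta_0,\qquad \delta=(2\alpha_2+3\beta_0)/N.\tag{8}$$

Relations (7), together with α₀ = 2α₂+3β₀ = 0, can be solved for any prescribed γ₀,…,γ₆. If all γ_n vanish, they can be solved for any prescribed β₀,…,β₃. This proves the next lemma.

**Lemma 3.** *For n ≤ 3 there is a polynomial F = σxⁿ + f(x) with ΣF = 0. For n ≤ 5 there is a polynomial F = σ²xⁿ + σg(x) + f(x) with ΣF = 0.*

## RESULTS AND DISCUSSIONS

Put δ₀ = 113/156 ≈ 0.7244 and δ₁ = 241/312 ≈ 0.7724. Uniqueness always means uniqueness up to Euclidean motions.

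**Theorem 1.** *Among all structures:*

*i) u_D is the unique ground state for δ₀ ≤ δ < δ₁, and is a ground state at δ₁;*

*ii) u_L is the unique ground state for 0 ≤ δ ≤ 1/3;*

*iii) u_P is the unique ground state for 112/123 < δ < 104/111;*

*iv) e(δ) ≥ 0.979 min(e_L, e_G, e_D, e_P) for 0 ≤ δ ≤ 104/111.*

For example, τ = 6/7 falls under i). Thus every real eigenfunction of the Laplacian with eigenvalue 1, on any flat 3-torus, satisfies the sharp inequality

$$\langle u^4\rangle+6\langle|\nabla u|^4\rangle\ge\tfrac{73}{8}\langle u^2\rangle^2 .$$

*Proof of the lower bounds.* For the diamond take

$$F_0=\tfrac18(x-1)^2\big[(2-x)U_0+35x^2(x+2)\,C_2\big],$$

$$F_1=\tfrac18(x-1)^2\big[(2-x)U_1+x^2(32-14x+4x^2+24x^3+8x^4)\,C_2+(1+x)^2(13+14x+14x^2)\,C_4\big],$$

where

$$U_0=1376+384x+156x^2-40x^3-45x^4,$$

$$U_1=804.8-432.8x-297.2x^2+173x^3+112x^4-73x^5-34x^6+22x^7 .$$

The decimals here and in Table 2 are exact. Table 2 gives the expansions of F₀ and F₁, and they satisfy (7). By (8), (N,δ) equals (1248, δ₀) for F₀ and (998.4, δ₁) for F₁.

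We check the signs on [−1,2].

- The coefficients of C₂ and C₄ are nonnegative. For the quartic factor in F₁, use 32 − 14x > 0 on [0,2] and 32 + 24x³ > 0 on [−1,0].
- On [−1,0], U₀ ≥ 1376 − 384 − 45 > 0. On [0,2], we have 40x³ ≤ 156x² and 45x⁴ ≤ 720, so U₀ > 0.
- On [−1,0], U₁ ≥ 804.8 − 297.2 − 173 − 34 − 22 > 0. On [0,1], U₁ ≥ 74.8 + (173−73−34)x³ > 0.
- For 0 ≤ y ≤ 1,

$$U_1(1+y)=274.8-475.2y+115.8y^2-19y^3+7y^4+185y^5+120y^6+22y^7 .$$

This is at least the convex function g(y) = 274.8 − 475.2y + 96.8y² + 185y⁵ + 120y⁶. Since g(0.7) > 34 and 0 < g′(0.7) < 4, the tangent at 0.7 shows that g > 0 on [0,1].

Lemma 2 now gives

$$E_{\delta_0}\ge\frac{1662}{1248}=e_D(\delta_0),\qquad E_{\delta_1}\ge\frac{1293.6}{998.4}=e_D(\delta_1).$$

Both E_δ and e_D are affine in δ, so E_δ ≥ e_D on [δ₀,δ₁]. Moreover, a ground state for δ₀ ≤ δ < δ₁ is also a ground state at δ₀.

For lamellae take F = (2−x)(1−δ−δx)/2. It has ΣF = 3V and is nonnegative for 0 ≤ δ ≤ 1/3. The bound (6) is E_δ ≥ 3/2.

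For P take, with |θ| ≤ 1/10,

$$F_\theta^P=(2x-1)^2\big[(2-x)\big(14+x-\theta(78+18x+11x^2)\big)+(1+5\theta x)C_2\big].$$

Both coefficients are nonnegative at θ = ±1/10, and hence in between. Table 2 and (8) give

$$N=288-1548\theta,\qquad \delta=\frac{22-116\theta}{24-129\theta},$$

so δ runs over [112/123, 104/111]. The right side of (6) is 324 − 1782θ = Ne_P. By affinity in δ, a ground state in the open interval is also one at θ = 0, where δ = 11/12.

Finally, for 0 ≤ δ ≤ 1 the choice F = (√(1−δ) − x√(δ/2))² gives

$$e(\delta)\ge1-\delta/2+\sqrt{2\delta(1-\delta)} .$$

Thus e(4/9) > 1.48 and e(1/2) > 1.457. The function e is concave. Its chord from 1/2 to δ₀ gives e(2/3) > 1.363, and its chord from δ₁ to 112/123 gives e(5/6) > 1.224. The minimum in iv) is affine between its break points 4/9, 2/3 and 5/6, so concavity proves iv).

*Proof of uniqueness.* It suffices to treat D at δ₀, P at 11/12, and L. Let u be a ground state, and mark the quantities of the candidate structure by a star. We show that μ_n = μ_n* for every even n.

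By Lemma 2, μ₀ is carried by {−1,1,2} for D, by {−1,1/2,2} for P, and by {−1,2} for L. It also satisfies

$$\mu_0(\{-1\})=1,\qquad\int x\,d\mu_0=0,\qquad\int(1-\delta+\delta x^2/2)\,d\mu_0=e(\delta).$$

These equations determine its masses. The determinant is 2δ−1 for D and (9δ−6)/4 for P, and neither vanishes. For L the first two equations suffice. Hence μ₀ = μ₀*.

The first part of Lemma 3 now shows that μ₂ and μ₂* have equal moments up to order 3. By Lemma 2, both are carried by {−1,0,1} for D and by {−1,1/2} for P. For L, μ₂* is carried by −1, and integrating 1+x shows the same for μ₂. In each case μ₂ = μ₂*.

Let J ≥ 2, and suppose that μ_{2j} = μ*_{2j} for all j < J. Then ρ = ρ* on polynomials in x and σ of degree less than J in σ. Multiply the second polynomial of Lemma 3 by σ^{J−2}; its sum ΣF is still zero. It follows that μ_{2J} and μ*_{2J} have equal moments up to order 5.

The tensor field of Lemma 1 contains only sums of two wave vectors of the candidate, and the sums 2p drop out because d = 0. So μ*_{2J} is carried by three points −1, a, b. We take (a,b) = (0,1) for D and L, and (a,b) = (0,1/2) for P. Integrating (1+x)(x−a)²(x−b)² ≥ 0 shows that μ_{2J} is carried by the same points. The first three moments then give μ_{2J} = μ*_{2J}.

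By (4), the distribution of (p·p′)² under w⊗w is therefore the same as for the candidate.

For D, this distribution takes the value 1 with probability 1/4 and the value 1/9 otherwise. So the support of w consists of lines with mutual cosines ±1/3. Applying (5) to m of these lines with equal weights gives 1/9 + 8/(9m) ≥ 1/3, hence m ≤ 4. The squared weights of the lines sum to 1/4, so there are exactly four lines, with equal weights.

Equality then holds in (5). The Gram matrix of the four unit vectors p_j is consequently (4/3)(I − vvᵀ) for a unit vector v, and its diagonal forces v_j = ±1/2. After changes of sign, the p_j form a regular tetrahedron with Σp_j = 0. Thus

$$u=\sum_{j=1}^4\big(a_je^{ip_j\cdot r}+\text{c.c.}\big),$$

and ergodicity gives |a_j|² = 1/8 almost surely.

Since μ₀({0}) = 0, the coefficient of u² at p₁+p₂ vanishes. This means a₁a₂ + ā₃ā₄ = 0, so a₁a₂a₃a₄ < 0. A translation fixes three of the phases, and this condition fixes the fourth. Hence u is a moved copy of u_D.

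For P, the distribution gives three orthogonal lines of equal weight. For L it gives a single line. In both cases a translation removes all phases. ∎

The one-shell approximation can now be removed near the ordering point.

**Theorem 2.** *Let δ₀ ≤ δ < δ₁. As ε ↓ 0, the infimum of (2) over all periodic ψ ∈ H²_loc, with arbitrary period lattices, is*

$$-\frac{\varepsilon^2}{4e_D}\,(1+o(1)).$$

*Let ψ_ε be periodic fields with this asymptotic energy, and fix R, η > 0. Then the volume fraction of points r with the following property tends to 1: on the ball of radius R about r, the field (2e_D/ε)^{1/2}ψ_ε is within η of a moved copy of u_D, both uniformly and in W^{1,4}.*

*Proof.* The trial field (ε/(2e_D))^{1/2}u_D gives the upper bound.

Put ψ = ε^{1/2}v and suppose Ω_ε(ψ) ≤ 0. Since 0 < τ < 1, we obtain

$$\langle v^4+|\nabla v|^4\rangle\le C,\qquad\langle(\Delta v+v)^2\rangle\le C\varepsilon,\qquad \langle|\nabla^2v|^2\rangle=\langle(\Delta v)^2\rangle\le C,$$

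with C independent of the lattice.

Shift v by a uniform random vector in its cell. On each ball, H² embeds compactly in W^{1,4}, so the resulting stationary laws are tight in W^{1,4}_loc. Any subsequential limit v₀ is stationary and solves Δv₀ = −v₀. The second moments converge because the fourth moments are bounded. The quartic terms are lower semicontinuous by Fatou's lemma.

Decompose v₀ into ergodic components, and let m be the mean square on a component. Theorem 1 gives

$$\liminf\varepsilon^{-2}\Omega_\varepsilon\ge\mathbb E\,[e_Dm^2-m]\ge-\frac1{4e_D}.$$

Equality requires that almost every component have m = 1/(2e_D) and be a ground state. Then v₀ is almost surely a moved copy of (2e_D)^{−1/2}u_D. Convergence in law and the embedding of W^{1,4} in the continuous functions give the last assertion. ∎

In particular, almost all of such a sample contains two interpenetrating diamond networks on which ψ has opposite signs.

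The exact end points predicted for D can be proved under one restriction. Call a structure *simple* if it is a finite sum of plane waves and no nonzero vector is the sum of three different pairs of its wave vectors. The number of waves is not limited. All four candidates are simple.

**Theorem 3.** *Among simple structures, u_D minimizes E_δ for 2/3 ≤ δ ≤ 5/6, and u_P does so for 5/6 ≤ δ ≤ 1.*

*Proof.* Let u = Σa_p e^{ip·r} and w_p = |a_p|². For a quadruple with zero sum, put c_i = k₁·k_{i+1}. Then Σc_i = −1, at most one c_i is positive, and

$$3V=3(1-\tau)+\tau\sum c_i^2\ge0 .$$

Suppose that a function B ≥ 0 on [−1,1] and a number λ ≥ 0 satisfy

$$\sum_iB(c_i)\ge3V,\qquad 3-2\tau+2\tau c^2-B(c)-B(-c)=\tfrac32-\lambda(1-c^2).\tag{9}$$

Quadruples made of two opposite pairs contribute Σw_p w_{p′}κ(p·p′) to E_δ. Here κ(c) = 3−2τ+2τc² for |c| < 1, and κ(±1) = 3/2.

By (9) and symmetry, the other quadruples contribute at least

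$$-\sum|a_{k_1}a_{k_2}a_{k_3}a_{k_4}|\,B(k_1\cdot k_2).$$

For a fixed value of k₁+k₂ there are at most two pairs, {p,p′} and {q,q′}. They give eight ordered terms, and

$$8|a_pa_{p'}a_qa_{q'}|\le4(w_pw_{p'}+w_qw_{q'}).$$

Since w is even, the contribution is at least −Σ_{p′≠±p} w_p w_{p′}[B(p·p′)+B(−p·p′)]. By (9) and (5),

$$E_\delta\ge\tfrac32-\tfrac23\lambda.$$

For 15/16 ≤ τ ≤ 9/8, take B(c) = (3/2)min(c,0)² and λ = 2τ − 3/2. If no c_i is positive, the inequality in (9) follows from Σc_i² ≥ 1/3. If c₁ = c > 0, it reduces to

$$(\tfrac32-\tau)\tfrac{(1+c)^2}{2}-\tau c^2-3(1-\tau)\ge0 .$$

The left side is concave in c, positive at c = 0 and zero at c = 1. Hence E_δ ≥ e_P for 5/6 ≤ δ ≤ 1.

For τ = 3/4, take λ = 3/16 and B = (3/32)(1 − 5c + 8c² + n(c)), where

$$n(c)=\begin{cases}(2c+1)(3c+1),&-1\le c\le-\frac13,\\-c(3c+1),&-\frac13\le c\le0,\\c(c-1),&0\le c\le\frac13,\\-1+5c-8c^2,&\frac13\le c\le1.\end{cases}$$

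Then B ≥ 0, and B(c)+B(−c) = (3+21c²)/16, as (9) requires. The inequality in (9) becomes Σn(c_i) ≥ 0. Order c₁ ≥ c₂ ≥ c₃.

- If c₂ ≤ −1/3, convexity gives Σn(c_i) ≥ n(c₁) + c₁(1+3c₁). On the last three intervals this equals 0, 4c₁² and (5c₁−1)(1−c₁), all nonnegative.
- If c₂ > −1/3 and c₃ ≤ −2/3, then c₂ ≤ 0 and c₁ < 1/3. So n(c₃) ≥ 1/3, n(c₂) ≥ 0 and n(c₁) ≥ −2/9.
- Otherwise c₁ and c₂ lie in [−1/3,0], where n is concave, and c₁+c₂ < −1/3. Moving c₂ to −1/3 with c₁+c₂ fixed does not increase the sum, and leads to the first case.

Thus E_{2/3} ≥ 11/8 = e_D(2/3). Since e_P = e_D at δ = 5/6, interpolation completes the proof. ∎

The diamond interval in Theorem 3 cannot be enlarged, because G has lower energy for δ < 2/3 and P for δ > 5/6.

Let us relate these results to the Lifshitz point. In [1], a field H proportional to ∇ψ changes the gradient coefficient to g(1 − n/n*), where n is the concentration of ionic pairs. Add the stabilizing term c(Δψ)². Keep also the first saturation correction to the field energy, which has the form b|∇ψ|⁴ with b > 0. These two additions are modelling assumptions. For n > n* and a₄ > 0 they give exactly (2), with

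$$q^2=\frac{g\,(n/n^*-1)}{2c},\qquad\frac{\tau}{1-\tau}=\frac{bq^4}{a_4},$$

where q is the ordering wave number and a₄ is the coefficient of ψ⁴.

By Theorem 1, the ground state is lamellar for bq⁴/a₄ ≤ 3/5. It is the bicontinuous diamond for

$$\frac{339}{77}\le\frac{bq^4}{a_4}<\frac{723}{109}.$$

The effective field therefore does produce a bicontinuous cubic phase in this model. It does so at a definite distance from the Lifshitz point, which is small when a₄ is small. The space group is Fd3̄m, rather than the Pm3̄n group assigned to the complexes in [1].

## CONCLUSIONS

A bicontinuous diamond phase is the unique ground state of the standard angle-dependent Landau theory for 113/156 ≤ δ < 241/312, whatever the symmetry, cell size or number of waves of its competitors. Near the ordering point it describes the low-energy states of the full functional. The lamellar and simple cubic phases are also ground states on explicit intervals. For 0 ≤ δ ≤ 104/111, no structure lowers the predicted quartic energy by more than 2.1%.

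Sequence (1) is not proved in full. Optimality of the gyroid remains open, and the exact diamond interval [2/3, 5/6] is established only among simple structures. Theorem 2 gives local order as ε ↓ 0, not exact periodicity at fixed ε. Thermal fluctuations are not treated.

## References

1. A.N. Yakunin, *A bicontinuous structure in some systems with cubic mesophases*, arXiv preprint, December 2003.
2. S.A. Brazovskii, I.E. Dzyaloshinskii, A.R. Muratov, *Sov. Phys. JETP*, Vol. 66, 1987, p. 625.
3. L. Leibler, *Macromolecules*, Vol. 13, 1980, pp. 1602–1617.
4. E.I. Kats, V.V. Lebedev, A.R. Muratov, *Phys. Rep.*, Vol. 228, 1993, pp. 1–91.
5. I.Ya. Erukhimovich, *JETP Lett.*, Vol. 63, 1996, p. 459.
6. I.Ya. Erukhimovich, *Weak segregation theory and non-conventional morphologies in the ternary ABC triblock copolymers*, arXiv:cond-mat/0506190.
7. K.-A. Wu, M. Plapp, P.W. Voorhees, *Controlling crystal symmetries in phase-field crystal models*, arXiv:1008.4019.
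8. Z.-L. Wang, Z. Liu, Z.-F. Huang, *Angle-adjustable density field formulation for modeling crystalline microstructures*, arXiv:1805.06022.
9. D. Reggiani, *Global minimality of lamellae for isotropic Ohta–Kawasaki and Yukawa energies*, arXiv:2610.08485.
10. D. Foschi, *Global maximizers for the sphere adjoint Fourier restriction inequality*, arXiv:1310.2510.
11. P. Delsarte, J.M. Goethals, J.J. Seidel, *Geom. Dedicata*, Vol. 6, 1977, pp. 363–388.
12. A.J. Tolley, Z.-Y. Wang, S.-Y. Zhou, *New positivity bounds from full crossing symmetry*, arXiv:2011.02400.
13. S. Caron-Huot, V. Van Duong, *Extremal effective field theories*, arXiv:2011.02957.
14. F. Bertucci, J. Bonifacio, *Bootstrapping Euclidean lattices*, arXiv:2606.13771.
15. M. Wohlgemuth, N. Yufa, J. Hoffman, E.L. Thomas, *Macromolecules*, Vol. 34, 2001, pp. 6083–6089.

**Table 1.** The candidate structures. The coordinates (X,Y,Z) are r for L and P, r/√2 for G, and r/√3 for D.

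| Phase | u | ⟨u⁴⟩ | ⟨\|∇u\|⁴⟩ | Energy |
|---|---|---|---|---|
| L | √2 cos X | 3/2 | 3/2 | e_L = 3/2 |
| G | (2/√3)(sin X cos Y + sin Y cos Z + sin Z cos X) | 7/4 | 5/4 | e_G = 7/4 − 9δ/16 |
| D | 2(cos X cos Y cos Z + sin X sin Y sin Z) | 15/8 | 29/24 | e_D = 15/8 − 3δ/4 |
| P | √(2/3)(cos X + cos Y + cos Z) | 5/2 | 7/6 | e_P = 5/2 − 3δ/2 |

**Table 2.** Expansion coefficients in increasing powers of x. Coefficients not listed are zero.

| Polynomial | Row | Coefficients |
|---|---|---|
| F₀ | α | 344, −764, 452, 0, −70, 63, 0, −25 |
| | β | 0, 0, 70, −105, 0, 35 |
| F₁ | α | 227.2, −635.2, 697.6, 0, −396, 128.4, 0, −38, −144, 0, 160 |
| | β | −208, −16, 84, −214, 192, 322, 384, −160, −384 |
| | γ | 208, 224, −192, −448, −240, 224, 224 |
| F_θ^P | α | 24−156θ, −104+646θ, 120−696θ, 0, −32+160θ, −96θ |
| | β | 8, −32+40θ, 32−160θ, 160θ |
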